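\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\XX}{\mathbb X}
\newcommand{\VV}{\mathbb V}
\newcommand{\bX}{\mathbf X}
\newcommand{\xx}{\mathbf x}
\newcommand{\kay}{\mathbf k}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\red}{\mathrm{red}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\Ver}{\mathrm{Ver}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fil}{Fil}
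\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\length}{length}

\title[Special cycles: the unramified local theorem]{Special cycles on unitary Shimura varieties:\\ a short proof of the unramified local theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\bf Abstract}
Let $\cN$ be the formal moduli space of $p$-divisible groups attached to $\mathrm{GU}(1,n-1)$ at an inert prime. For an intersection of $n$ special divisors in $\cN$ with nonsingular fundamental matrix, Kudla and Rapoport determined the strata it contains, its dimension, when it is irreducible, and its length when it is a point. We give a short proof of their whole theorem. The length is obtained from Grothendieck--Messing theory, without quasi-canonical liftings, displays or formal group laws. The main step takes place on the universal deformation of signature $(1,1)$ in characteristic $p$: if a homomorphism lifts exactly to order $m$, then its composite with the Verschiebung lifts exactly to order $pm+1$.

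\section{Introduction}

In \cite{KR}, Kudla and Rapoport introduced special cycles on the formal schemes which uniformize the supersingular locus of a unitary Shimura variety of signature $(1,n-1)$. They conjectured that the intersection numbers of these cycles are derivatives of hermitian representation densities. Their main theorem describes the intersections and computes the multiplicity in the zero-dimensional case. The general conjecture was later proved by Terstiege \cite{T1} for $n=3$ and by Li and Zhang \cite{LZ} for all $n$. The purpose of this paper is to give a direct proof of the main theorem of \cite{KR}.

To state it we need some notation. Let $p$ be an odd prime, let $\kay=\Q_{p^2}$ and $O=\Z_{p^2}$, and put $\F=\bar\F_p$ and $W=W(\F)$, with Frobenius $\sigma$. Fix an embedding $O\subset W$. An action of $O$ on a $W$-module defines a $\Z/2$-grading, where degree $0$ corresponds to the fixed embedding and degree $1$ to its conjugate. The \emph{signature} of a $p$-divisible group with $O$-action is the pair of ranks of the graded pieces of its Lie algebra.

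Consider $p$-divisible groups $X$ of height $2n$ with an $O$-action $\iota$ of signature $(1,n-1)$ and a principal polarization $\lambda$ whose Rosati involution induces $\sigma$ on $O$. Fix a supersingular one, $\XX$, over $\F$. The formal scheme $\cN$ classifies such $X$ over $W$-schemes on which $p$ is locally nilpotent, with $\lambda$ taken up to $\Z_p^\times$, together with an $O$-linear quasi-isogeny $\rho$ from $X$ to $\XX$ modulo $p$ which respects the polarizations up to $\Q_p^\times$. It is formally smooth of relative dimension $n-1$ over $W$, \cite{RZ}. Let $\cN_j$ be the part where $\rho$ has height $nj$. We assume throughout that $\cN_j$ is not empty, i.e., that $nj$ is even. By Vollaard and Wedhorn, $\cN_{j,\red}$ is a union of strata $\cV(\La)^o$, indexed by the \emph{vertices of level $j$} in a hermitian space; see section 2.

Let $\EE$ be the supersingular object of height $2$ and signature $(0,1)$ over $\F$, denoted by $\overline{\mathbb Y}$ in \cite{KR}, and let $E$ be its canonical lift to $W$. The space of \emph{special homomorphisms} $\VV=\Hom_O(\EE,\XX)\otimes\Q$ carries the hermitian form
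$$h(x,y)=\lambda_\EE^{-1}\circ y^\vee\circ\lambda_\XX\circ x\in\kay .$$
For $\xx=[x_1,\dots,x_n]\in\VV^n$ and $i\in\Z$, the \emph{special cycle} $\ZZ_{i,j}(\xx)$ is the closed formal subscheme of $\cN_j$ on which all the $\rho^{-1}\circ p^ix_r$ lift to homomorphisms $E\to X$. Its \emph{scaled fundamental matrix} is $\tilde T=p^{2i-j}\,(h(x_r,x_s))$.

\begin{theo}[\cite{KR}, Theorem 1.1]\label{main}
Assume that $\tilde T$ is nonsingular with entries in $O$, and put $\ZZ=\ZZ_{i,j}(\xx)$. Let $\diag(1_{n_0},p1_{n_1},\dots,p^k1_{n_k})$ be the Jordan form of $\tilde T$, and set
$$r^0=n-n_0,\qquad n^+_{\rm even}=n_2+n_4+\cdots,\qquad n^+_{\rm odd}=n_3+n_5+\cdots .$$

(i) {\rm (stratification)} $\ZZ_\red$ is the union of the strata $\cV(\La)^o$ over a finite set of vertices of level $j$, given explicitly in Proposition~\ref{strata}.

(ii) {\rm (dimension)} $\ZZ_\red$ is non-empty and has pure dimension $[(r^0-1)/2]$.

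(iii) {\rm (irreducibility)} $\ZZ_\red$ is irreducible precisely when
\begin{equation}\label{star}
\max(n^+_{\rm even},n^+_{\rm odd})\le1,
\end{equation}
and in that case it has dimension $\frac12(n_1+n^+_{\rm odd}-1)$.

(iv) {\rm (length)} For $n\ge2$,\footnote{The case $n=1$ is covered by Remark~\ref{n=1}.} $\ZZ_\red$ has dimension zero precisely when $\tilde T$ is equivalent to $\diag(1_{n-2},p^a,p^b)$ with $0\le a<b$ and $a+b$ odd. It is then a single point $\xi$, and
$$\length_W\mathcal O_{\ZZ,\xi}=\frac12\sum_{l=0}^{a}p^l(a+b+1-2l).$$
\end{theo}

The identification of this sum with the derivative of a density (\cite{KR}, Proposition 1.2) is a separate statement about hermitian forms, which we do not revisit.

The hard part of the theorem is the length. It reduces to the intersection number of two divisors in $\operatorname{Spf}W[[t]]$. In \cite{KR} these divisors are decomposed by means of Gross's quasi-canonical liftings \cite{Gr}. A computation of Zink with windows shows that no component has been missed. The components are then intersected using formulas for lifting homomorphisms between quasi-canonical liftings, taken from \cite{ARGOS} and \cite{KRY}. Quasi-canonical liftings also enter the proof of the general conjecture in \cite{LZ}.

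We use none of this. Let $f_v\in W[[t]]$ be the equation of the divisor attached to a special homomorphism of valuation $v$. We determine only two numbers: the valuation of $f_v(0)$ and the order of $f_v$ modulo $p$. The first is read off from a Hodge filtration over $W$. The second comes from the following rule for the Grothendieck--Messing obstruction in characteristic $p$:
\begin{equation}\label{slogan}
\ob(\Ver\circ z^{(p)})=\Lie(\Ver)\circ\ob(z)^{(p)} .
\end{equation}
Since $\Lie(\Ver)$ vanishes to order one, an obstruction of order $m$ becomes one of order $pm+1$. The two numbers show that the quotients $f_v/f_{v-2}$ are Eisenstein series\footnote{In the sense of Eisenstein polynomials.} in $t$ of distinct degrees. The intersection number of two such series is the smaller degree, and (iv) follows by addition. For (ii) and (iii), one choice of an isotropic subspace and one norm estimate replace the case distinctions and the matrix calculation of \cite{KR}, \S4.

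Several ideas come from earlier work. The quotients $f_v/f_{v-2}$ define the \emph{difference divisors} of Terstiege, who proved that they are regular \cite{T1,T2}. Zhu \cite{Zhu} proved this again by Grothendieck--Messing theory alone, and Lemma~\ref{section} is a simple instance of their method. Regularity does not determine the degrees of these divisors, which is what \eqref{slogan} supplies. The resulting orders $1+p+\dots+p^v$ are those found by Zink (\cite{KR}, Proposition 8.2). Similar growth, governed by the Hasse invariant, was found by Keating \cite{Ke} using formal group laws, and by Maulik, Shankar and Tang \cite{MST} using explicit $F$-crystals. We know of no earlier derivation from \eqref{slogan}. From \cite{KR} we take the lattice description of the cycles, the example in the second half of Proposition~\ref{irred}, the idea of Lemma~\ref{principal}, and the reduction to $n=2$. All of these are proved below.

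Section 2 recalls the stratification and proves (i). Section 3 proves (ii) and (iii). Section 4, which is independent of the previous two apart from notation, determines the two invariants of $f_v$. The length is computed in section 5.

Besides standard facts on Dieudonn\'e modules, hermitian lattices and the spaces of \cite{RZ}, two results are quoted. One is the theorem of Vollaard and Wedhorn (Theorem~\ref{VW}), which is already needed to state Theorem~\ref{main}. The other is the Grothendieck--Messing theorem, recalled in section~\ref{GM}.

\section{The moduli space $\cN$ and its special cycles}

\subsection{The stratification}
Let $N=N_0\oplus N_1$ be the covariant isocrystal of $\XX$, with its polarization form $\langle\ ,\ \rangle$. The operators $F$ and $V$ have degree $1$, and $N_0$ and $N_1$ are isotropic. The fixed space $C$ of $V^{-1}F$ in $N_0$ is an $n$-dimensional $\kay$-structure on $N_0$. Choose $\delta\in O^\times$ with $\delta^\sigma=-\delta$ and put
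$$(x,y)=p^{-j-1}\delta^{-1}\langle x,Fy\rangle,\qquad x,y\in N_0 .$$
This form is hermitian on $C$. Hence $(x,y)=(y,x)^\sigma$ as soon as one of $x$, $y$ lies in $C$. We call $(x,x)$ the \emph{norm} of $x\in C$. For a lattice $A$ in $C$ or in $N_0$, let $A^\sharp$ be the set of $x$ in the same space for which $(x,A)$ is integral. In the notation of \cite{KR}, this is $p^{j+1}A^\vee$. For an $O$-lattice $\La\subset C$, write $\La_W=\La\otimes_OW$.

A \emph{vertex} (of level $j$) is an $O$-lattice $\La\subset C$ with $p\La\subset\La^\sharp\subset\La$. Its \emph{type} is $t(\La)=\dim_{\F_{p^2}}\La/\La^\sharp$. On a vertex, the form takes values in $p^{-1}O$.

\begin{theo}[Vollaard \cite{V}, Vollaard--Wedhorn \cite{VW}]\label{VW}\

(a) The determinant of $(C,(\ ,\ ))$ has odd valuation. In particular, all types are odd.

(b) Sending a Dieudonn\'e lattice $M=M_0\oplus M_1\subset N$ to $A=M_0$ identifies $\cN_j(\F)$ with the set of $W$-lattices $A\subset N_0$ such that $pA\subset A^\sharp\subset A$ and $A/A^\sharp$ has length $1$. One has $FM_1=A^\sharp$.

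(c) For each such $A$ there is a smallest $O$-lattice $\La(A)\subset C$ with $A\subset\La(A)_W$, and it is a vertex.

(d) For a vertex $\La$, the points with $\La(A)\subset\La$ form a closed irreducible subvariety $\cV(\La)$ of $\cN_{j,\red}$ of dimension $\frac12(t(\La)-1)$. Moreover, $\cV(\La')\subset\cV(\La)$ if and only if $\La'\subset\La$.
\end{theo}

The stratum $\cV(\La)^o$ consists of the points with $\La(A)=\La$.

\subsection{Points of special cycles}
The Dieudonn\'e module of $\EE$ has a basis $\eps_0,\eps_1$, of degrees $0$ and $1$, with
$$F\eps_1=V\eps_1=\eps_0,\qquad F\eps_0=V\eps_0=p\eps_1,\qquad\langle\eps_0,\eps_1\rangle=\delta .$$
Let $\Pi$ be the endomorphism of $\EE$ given by $\eps_1\mapsto\eps_0$, $\eps_0\mapsto p\eps_1$. It is conjugate-linear for $O$, and $\Pi^2=p$.

A special homomorphism $x$ is determined by the vector $x(\eps_0)$, which can be any element of $C$. In this way we identify $\VV$ with $C$. Since
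$$\langle x(\eps_0),Fy(\eps_0)\rangle=p\,\langle x(\eps_0),y(\eps_1)\rangle=p\,\delta\,h(x,y),$$
we have $(x,y)=p^{-j}h(x,y)$. Thus the vectors $p^ix_r$ span an $O$-lattice $L\subset C$ with Gram matrix $\tilde T$. The cycle $\ZZ$ depends only on $L$, and $L\subset L^\sharp$.

\begin{prop}\label{strata}
The set $\cS$ of vertices contained in $L^\sharp$ is finite, and
$$\ZZ_\red=\bigcup_{\La\in\cS}\cV(\La)^o=\bigcup_{\La\in\cS}\cV(\La).$$
\end{prop}

\begin{proof}
The Dieudonn\'e module of $\EE$ is generated by $\eps_1$ over $W[F]$. So $x$ maps it into $M$ if and only if $x(\eps_1)\in M_1$, i.e., $x(\eps_0)\in FM_1=A^\sharp$. Therefore
$$A\in\ZZ(\F)\iff L\subset A^\sharp\iff A\subset(L^\sharp)_W\iff\La(A)\subset L^\sharp .$$
Every $\La\in\cS$ satisfies $L\subset\La^\sharp\subset\La\subset L^\sharp$, so $\cS$ is finite.
\end{proof}

\section{Vertices over a hermitian lattice}

Choose an orthogonal basis $e_1,\dots,e_n$ of $L$ with norms $p^{a_1},\dots,p^{a_n}$, cf.~\cite{J}. By Theorem~\ref{VW}(a), $\sum a_r$ is odd. Set
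\begin{equation}\label{La0}
\La_0=\bigoplus_rO\,p^{-\lceil a_r/2\rceil}e_r,\qquad\text{so that}\qquad
\La_0^\sharp=\bigoplus_rO\,p^{-\lfloor a_r/2\rfloor}e_r .
\end{equation}
Then $\La_0\in\cS$, and its type is the number $n_1+n^+_{\rm odd}$ of odd exponents. In particular, $\cS$ is not empty.

\begin{prop}\label{dim}
Let $t_0$ be the largest odd integer $\le r^0$. Every $\La\in\cS$ is contained in some $\La'\in\cS$ of type $t_0$.
\end{prop}

\begin{proof}
Put $t=t(\La)$. Reduction modulo $p$ makes $\Omega=\La^\sharp/p\La$ a nondegenerate hermitian space of dimension $n-t$ over $\F_{p^2}$. Write the image of $L$ in $\Omega$ as $P\oplus Q$, where $Q$ is its radical. Then $P$ is nondegenerate, and its dimension is the rank $n-r^0$ of $\tilde T$ modulo $p$. Hence $P^\perp$ is nondegenerate of dimension $r^0-t$.

Extend $Q$ to a maximal totally isotropic subspace $U$ of $P^\perp$. As we are over a finite field, $\dim U=[(r^0-t)/2]$. Define $\La'\supset\La$ by $p\La'/p\La=U$. Then $\La'^\sharp/p\La=U^\perp$, and $U^\perp$ contains $U$, $P$ and $Q$. So $\La'$ is a vertex with $L\subset\La'^\sharp$. Its type is $t+2\dim U$, which equals $t_0$ because $t$ is odd.
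\end{proof}

\begin{prop}\label{irred}
If \eqref{star} holds, then $\La_0$ contains every element of $\cS$. Otherwise $\cS$ has no largest element.
\end{prop}

\begin{proof}
Assume \eqref{star}, and let $x=\sum c_re_r$ lie in some $\La\in\cS$. By \eqref{La0}, we have to show that every term $c_re_r$ has norm in $p^{-1}\Z_p$. For $a_r\le1$ this follows from $x\in L^\sharp$. Since also $(x,x)\in p^{-1}\Z_p$, we obtain
$$\sum_{a_r\ge2}c_rc_r^\sigma\,p^{a_r}\in p^{-1}\Z_p .$$
By \eqref{star}, the non-zero terms of this sum have valuations of distinct parities. So each of them lies in $p^{-1}\Z_p$.

If \eqref{star} fails, we may assume that $2\le a_1\le a_2$ and $a_1\equiv a_2\bmod 2$. Put $c=a_1$ and $e_2'=p^{(a_1-a_2)/2}e_2$, and choose $\eta\in O$ with $\eta\eta^\sigma=-1$. The vectors $u=e_1+\eta e_2'$ and $w=\frac12(e_1-\eta e_2')$ are isotropic with $(u,w)=p^c$, and their $O$-span contains $e_1$ and $e_2$. So the two lattices
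$$Op^{-c}u+Ow\qquad\text{and}\qquad Ou+Op^{-c}w$$
are self-dual in $\kay e_1+\kay e_2$ and contain $e_1$ and $e_2$. Substituting either of them for the first two summands of $\La_0$ gives an element of $\cS$. No vertex contains both, since $(p^{-c}u,p^{-c}w)=p^{-c}\notin p^{-1}O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, except for the length]
Part (i) is Proposition~\ref{strata}. By Proposition~\ref{dim}, $\ZZ_\red$ is a finite non-empty union of irreducible varieties of dimension $\frac12(t_0-1)=[(r^0-1)/2]$, which is (ii). By Theorem~\ref{VW}(d), it is irreducible if and only if $\cS$ has a largest element. So (iii) follows from Proposition~\ref{irred} and the value of $t(\La_0)$.

By (ii), the dimension is zero if and only if $r^0\le2$. Since $\sum a_r$ is odd, this means that $\tilde T$ has the form given in (iv). Then \eqref{star} holds and $\La_0$ has type $1$. Hence $\ZZ_\red=\cV(\La_0)$ is the single point $\xi$ given by $A=(\La_0)_W$.
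\end{proof}

\section{Deformations of homomorphisms in signature $(1,1)$}

In this section $\bX=\EE\times\EE$, where $O$ acts by $\iota$ on the first factor and by $\iota\circ\sigma$ on the second. We fix a principal polarization of $\bX$ whose Rosati involution induces $\sigma$ on $O$. The signature is $(1,1)$, so the universal deformation ring $R$ of $\bX$ with these structures is a power series ring in one variable over $W$. Let $X$ be the universal deformation. For $v\ge0$, define $O$-linear homomorphisms $\EE\to\bX$ by
$$z_v=\begin{cases}\inc_1\circ\Pi^v&\text{if $v$ is even,}\\ \inc_2\circ\Pi^v&\text{if $v$ is odd,}\end{cases}$$
where $\inc_1$ and $\inc_2$ are the inclusions of the factors. Note that $z_{v+2}=pz_v$. Let $I_v\subset R$ be the ideal of the locus where $z_v$ lifts to a homomorphism $E\to X$, cf.~\cite{RZ}, Proposition 2.9.

\begin{theo}\label{equation}
Each $I_v$ is generated by a single element $f_v$. There is an isomorphism $R\simeq W[[t]]$ such that, for all $v\ge0$,
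$$\ord_pf_v(0)=[v/2]+1,\qquad\ord_t(f_v\bmod p)=1+p+\dots+p^v .$$
\end{theo}

\subsection{Obstructions}\label{GM}
We recall the Grothendieck--Messing theorem (\cite{Me}, Chapter IV and Chapter V, Theorem 1.6). Let $B$ be a ring in which $p$ is nilpotent, and let $J\subset B$ be an ideal with nilpotent divided powers. A $p$-divisible group $G_0$ over $B/J$ determines a locally free $B$-module $D(G_0)$. This module is functorial in $G_0$ and compatible with base change by ring homomorphisms which respect the divided powers. A lift $G$ of $G_0$ to $B$ determines a direct summand $\Fil G\subset D(G_0)$ with quotient $\Lie G$. The functor $G\mapsto(G_0,\Fil G)$ is an equivalence onto the category of pairs consisting of a group $G_0$ and a direct summand lifting its Hodge filtration.

We use this in two cases: $J^2=0$ with the trivial divided powers, and $(B,J)=(W/p^\nu,(p))$. Given groups $G$ and $H$ over $B$ and a homomorphism $z:G_0\to H_0$, let
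$$\ob(z):\ \Fil G\subset D(G_0)\xrightarrow{\ D(z)\ }D(H_0)\longrightarrow\Lie H .$$
This map vanishes modulo $J$. The theorem gives three rules.

(O1) For an ideal $J'\subset J$, $z$ lifts to $B/J'$ if and only if $\ob(z)\equiv0\bmod J'$. The lift is then unique.

(O2) The formation of $\ob(z)$ commutes with base change respecting the divided powers.

(O3) If $\phi:H\to H'$ is a homomorphism over $B$, then $\ob(\phi\circ z)=\Lie(\phi)\circ\ob(z)$.

Let $M=M_0\oplus M_1$ be the Dieudonn\'e module of $\bX$. Then $FM=VM$, and the Hodge filtration of $\bX$ is $\Phi=VM/pM$. It has the basis $\inc_1(\eps_0)$, $\inc_2(\eps_0)$, in degrees $0$ and $1$. If $B$ is a $W$-algebra with $B/J=\F$, then $D(\bX)=M\otimes_WB$. The $O$-action lifts when $\Fil$ is graded, and the polarization lifts when $\Fil$ is its own annihilator. Thus a deformation of $\bX$ with its structures to $B$ amounts to a line $\Fil_0\subset M_0\otimes B$ lifting $\Phi_0$. The lines $\Fil_0$ and $\Fil_1$ are the annihilators of each other. Similarly, $\Fil E$ is graded, and hence is generated by $\eps_0$.

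\begin{lem}\label{principal}
The ideal $I=I_v$ is principal.
\end{lem}

\begin{proof}
Let $\mm$ be the maximal ideal of $R$. Take $B=R/(\mm I+\mm^\nu)$ and $J=IB$, so that $J^2=0$ and $z_v$ lifts to $B/J$. The obstruction is $O$-linear. So it maps $\Fil E$, which has rank one and degree $0$, into $(\Lie X)_0$, which has rank one. It is therefore given by one element $c\in J$. By (O1), $z_v$ lifts to $B/(c)$, whence $J=(c)$. For large $\nu$ we have $J\simeq I/\mm I$ by Artin--Rees, and Nakayama's lemma concludes the proof.
\end{proof}

\begin{lem}\label{section}
There is an isomorphism $R\simeq W[[t]]$ for which $\ord_pf_v(0)=[v/2]+1$ for all $v$.
\end{lem}

\begin{proof}
The module $M_0$ has the basis $z_0(\eps_0)=\inc_1(\eps_0)$ and $y=\inc_2(\eps_1)$, and $z_1(\eps_0)=py$. The line
$$\Fil_0=W\cdot(z_0(\eps_0)-py)$$
lifts $\Phi_0$, so it defines a homomorphism $R\to W$. Choose the coordinate $t$ in its kernel. The quotient $M_0/\Fil_0$ is free on $y$, and both $z_0(\eps_0)$ and $z_1(\eps_0)$ map to $py$ in it. Hence $z_v(\eps_0)$ maps to $p^{[v/2]+1}y$. Now apply (O1) to the rings $W/p^\nu$.
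\end{proof}

\subsection{The special fiber}
We now restrict $X$ to $\F[[t]]$ and put $B_m=\F[t]/(t^m)$. Over these rings $E$ is the constant group $\EE$. For any homomorphism $z:\EE\to\bX$, not necessarily $O$-linear, let $\mu(z)$ be the supremum of the $m$ such that $z$ lifts to $B_m$. Thus $\mu(z_v)=\ord_t(f_v\bmod p)$. Write $\Ver_G:G^{(p)}\to G$ for the Verschiebung of a $p$-divisible group $G$ in characteristic $p$.

The second part of the next lemma is the analogue of Igusa's theorem that the Hasse invariant has simple zeros.

\begin{lem}\label{hasse}
(a) $\mu(\inc_1)=\mu(\inc_2)=1$.

(b) The matrix of $\Lie(\Ver_X):\Lie X^{(p)}\to\Lie X$ has the form $t\,\Theta$ with $\Theta\in\mathrm{GL}_2(\F[[t]])$.
\end{lem}

\begin{proof}
Work over $B=B_2$ with $J=(t)$, so that $D(\bX)=(M/pM)\otimes_\F B$. The projection to $\Lie X_B$ induces a graded map
$$\kappa:\Phi\longrightarrow t\Lie X_B$$
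between $\F$-vector spaces which have dimension one in each degree. It vanishes in degree $d$ if and only if $\Fil_d=\Phi_d\otimes B$. Since $\Fil_0$ and $\Fil_1$ determine each other, vanishing in one degree would make $X_B$ the trivial deformation, contrary to the universality of $X$. So $\kappa$ is bijective.

Now $\ob(\inc_r)$ sends $\eps_0$ to $\kappa(\inc_r(\eps_0))\ne0$, which proves (a). The map $D(\Ver_\bX)$ has image $(FM/pM)\otimes B=\Phi\otimes B$. Hence $\Lie(\Ver_X)$, taken modulo $t^2$, has image $\kappa(\Phi)=t\Lie X_B$. This proves (b).
\end{proof}

\begin{prop}\label{key}
If $\mu(z)$ is finite, then $\mu(z\circ\Pi)=p\,\mu(z)+1$.
\end{prop}

\begin{proof}
The basis $\eps_0,\eps_1$ identifies $\EE^{(p)}$ with $\EE$ and $\Ver_\EE$ with $\Pi$. By the functoriality of the Verschiebung,
\begin{equation}\label{ver}
z\circ\Pi=\Ver_\bX\circ z^{(p)} .
\end{equation}
Let $m=\mu(z)\ge1$, and let $\tilde z$ be the lift of $z$ to $B_m$. Choose bases of $\Fil\EE$ and $\Lie X$. By (O1), the obstruction for the thickening $B_{m+1}\to B_m$ is
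$$\ob(\tilde z)=t^mc,\qquad 0\ne c\in\F^2 .$$
Since $p(m+1)\ge pm+2$, raising to the $p$-th power defines a ring homomorphism $B_{m+1}\to B_{pm+2}$. It maps the ideal $(t^m)$ into $(t^{pm})$. Both ideals have square zero, so the map respects the trivial divided powers. It pulls $X$ back to $X^{(p)}$, and it pulls $\tilde z$ back to a lift $z'$ of $z^{(p)}$ over $B_{pm}$. By (O2), the obstruction for the thickening $B_{pm+2}\to B_{pm}$ is
$$\ob(z')=t^{pm}c^{(p)},$$
where $c^{(p)}\ne0$ is obtained by raising the entries of $c$ to the $p$-th power.

By \eqref{ver}, $\Ver_X\circ z'$ is the lift of $z\circ\Pi$ to $B_{pm}$. The homomorphism $\Ver_X$ is defined over all of $\F[[t]]$, so (O3) and Lemma~\ref{hasse}(b) give
$$\ob(\Ver_X\circ z')=t^{pm+1}\,\Theta(0)\,c^{(p)} .$$
This is zero modulo $t^{pm+1}$ and non-zero modulo $t^{pm+2}$. The claim follows from (O1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equation}]
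Starting from Lemma~\ref{hasse}(a) and applying Proposition~\ref{key} $v$ times, we get $\mu(z_v)=1+p+\dots+p^v$. The other assertions are Lemmas~\ref{principal} and~\ref{section}.
\end{proof}

\section{Computation of the length}

We return to the situation of Theorem~\ref{main}(iv).

\begin{lem}\label{reduce}
The completion of $\mathcal O_{\ZZ,\xi}$ is isomorphic to $R/(f_a,f_b)$.
\end{lem}

\begin{proof}
Order the orthogonal basis of $L$ so that $a_1=\dots=a_{n-2}=0$, $a_{n-1}$ is even and $a_n$ is odd. Thus $\{a_{n-1},a_n\}=\{a,b\}$. Let $y_r=p^{-\lfloor a_r/2\rfloor}e_r$, viewed as a special homomorphism. The point $\xi$ is given by $A=(\La_0)_W$. By \eqref{La0} and Theorem~\ref{VW}(b), the graded pieces of its Dieudonn\'e module have the bases
$$y_1(\eps_0),\dots,y_{n-1}(\eps_0),\,p^{-1}y_n(\eps_0)\qquad\text{and}\qquad y_1(\eps_1),\dots,y_n(\eps_1).$$
So $(y_1,\dots,y_{n-1},y_n\circ\Pi^{-1})$ is an isomorphism from $\EE^n$ to the $p$-divisible group $X_\xi$ at $\xi$. The factors are mutually orthogonal, and $O$ acts on the last one by $\iota\circ\sigma$. In other words,
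$$X_\xi=\EE^{n-2}\times\bX,$$
where $e_1,\dots,e_{n-2}$ are the inclusions of the first $n-2$ factors and $\{e_{n-1},e_n\}=\{z_a,z_b\}$. On each of the first $n-2$ factors the polarization is a $\Z_p^\times$-multiple of $\lambda_\EE$, so it lifts to $E$.

Quasi-isogenies lift uniquely along nilpotent thickenings. Hence the completed local ring of $\ZZ$ at $\xi$ classifies the deformations $(X',\iota,\lambda)$ of $X_\xi$ to which all the $e_r$ lift. Suppose that $e_1,\dots,e_{n-2}$ lift to $u:E^{n-2}\to X'$. Then $u^\vee\lambda u$ is an isomorphism, because it is one over $\F$. So
$$u\,(u^\vee\lambda u)^{-1}u^\vee\lambda$$
is an $O$-linear self-adjoint idempotent of $X'$. It splits $X'$ as an orthogonal product $E^{n-2}\times X''$, where $X''$ is a deformation of $\bX$ with its structures. Conversely, every such $X''$ gives a deformation $E^{n-2}\times X''$ of $X_\xi$, and the two constructions are inverse to each other. Finally, $e_{n-1}$ and $e_n$ lift to $X'$ if and only if $z_a$ and $z_b$ lift to $X''$.
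\end{proof}

Put $f_{-1}=f_{-2}=1$. Since $z_v=pz_{v-2}$ lifts wherever $z_{v-2}$ does, $f_{v-2}$ divides $f_v$. Let $g_v=f_v/f_{v-2}$ for $v\ge 0$. By Theorem~\ref{equation}, $g_v(0)$ has valuation $1$, and the order of $g_v$ modulo $p$ is
$$d_0=1,\qquad d_v=p^v+p^{v-1}\quad(v\ge1).$$
Separating the terms of degree less than $d_v$ from the others, we can write
\begin{equation}\label{eis}
g_v=u_v\,p+w_v\,t^{d_v},\qquad u_v,w_v\in R^\times .
\end{equation}

\begin{lem}\label{pair}
For $r<s$ we have $(g_r,g_s)=(p,t^{d_r})$. In particular, $R/(g_r,g_s)$ has length $d_r$.
\end{lem}

\begin{proof}
By \eqref{eis},
$$\begin{pmatrix}g_r\\ g_s\end{pmatrix}=\begin{pmatrix}u_r&w_r\\ u_s&w_s\,t^{d_s-d_r}\end{pmatrix}\begin{pmatrix}p\\ t^{d_r}\end{pmatrix},$$
and the matrix is invertible because $d_s>d_r$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
We have $f_a=\prod_rg_r$ and $f_b=\prod_sg_s$, where
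$$0\le r\le a,\quad r\equiv a\bmod2,\qquad 0\le s\le b,\quad s\equiv b\bmod2 .$$
Since $a+b$ is odd, $r\ne s$ for every such pair. The ring $R$ is factorial, so for $f'$ prime to $g$ there is an exact sequence
$$0\longrightarrow R/(f,g)\xrightarrow{\ f'\ }R/(ff',g)\longrightarrow R/(f',g)\longrightarrow0 .$$
Hence Lemma~\ref{pair} gives
$$\length R/(f_a,f_b)=\sum_{r,s}d_{\min(r,s)}=\sum_{l=0}^ac_l\,d_l ,$$
where $c_l$ is the number of pairs $(r,s)$ with minimum $l$. For $0\le l\le a+1$,
$$c_l=\begin{cases}\frac12(b+1-l)&\text{if $l\equiv a\bmod2$,}\\[2pt] \frac12(a+1-l)&\text{otherwise.}\end{cases}$$
In particular $c_{a+1}=0$. Inserting the values of $d_l$, we obtain
$$\length R/(f_a,f_b)=\sum_{l=0}^a(c_l+c_{l+1})\,p^l=\frac12\sum_{l=0}^ap^l(a+b+1-2l).$$
By Lemma~\ref{reduce}, this is the length of $\mathcal O_{\ZZ,\xi}$.
\end{proof}

\begin{rem}\label{n=1}
For $n=1$ we have $\tilde T\simeq(p^b)$ with $b$ odd, and $\cN_j=\operatorname{Spf}W$. As in Lemma~\ref{reduce}, $X_\xi$ is $\EE$ with the conjugate action, and $e_1=\Pi^b$. Here $\Fil_0=0$ and $\Pi^b(\eps_0)=p^{(b+1)/2}\eps_1$. By (O1), the length is $\frac12(b+1)$, which is the formula in (iv) with $a=0$.
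\end{rem}

\end{document}
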